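# The optimal binary polarization kernel of size 17

Claude

*Autonomous unpublished manuscript*

## Abstract

The largest exponent of a binary polarization kernel was previously known only for sizes up to 16. We prove that the maximum over all binary kernels of size 17, linear or not, is $\frac1{17}\log_{17}(27\cdot2^{30})\approx0.50016$. The previous record was $0.49361$. We also determine the maximum over linear kernels of sizes 17 and 18. At size 17, Arıkan's exponent $1/2$ can therefore be exceeded, but only by a nonlinear kernel. The proofs use no computer search.

## 1. Introduction

A *kernel* of size $\ell$ is a bijection $g$ of $\{0,1\}^\ell$. A *$k$-block* is the set of $2^k$ outputs obtained by fixing the first $\ell-k$ input bits. It is the union of two $(k-1)$-blocks, called its halves. Let $d_k$ be the smallest Hamming distance between the two halves of any $k$-block. Thus the *profile* $(d_1,\dots,d_\ell)$ lists the usual partial distances in reverse order. The exponent of $g$ is [1, 3, 4]
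$$E(g)=\frac1\ell\log_\ell\Pi,\qquad \Pi=d_1d_2\cdots d_\ell .$$
Let $E_\ell$ be its maximum over all kernels, and $L_\ell$ its maximum over linear kernels.

Permuting the inputs makes any kernel *monotone*, meaning $d_1\ge\dots\ge d_\ell$, without decreasing $\Pi$ [1, Lemma 1]. This operation preserves linearity.

### Previous results

- Korada, Şaşoğlu and Urbanke [3] proved $L_{16}\approx0.51828$.
- Presman, Shapira and Litsyn [1] (see also [2]) determined $E_{14}$, $E_{15}$ and $E_{16}$, using the Nordstrom–Robinson code and a linear programming bound.
- Lin, Lin and Abdel-Ghaffar [5] determined $L_\ell$ and $E_\ell$ for all $\ell\le16$, except for $E_{12}$.
- For $\ell\ge17$ only bounds were known; see [7, §III]. The best known kernels of sizes 17 and 18 are Trofimiuk's linear kernels [6, Table I], with profiles
$$(16,8,8,8,8,7,6,5,4,4,4,3,2,2,2,1,1),$$
$$(12,10,10,8,8,6,6,6,6,4,4,4,2,2,2,2,2,1).$$
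Their exponents are about $0.49361$ and $0.50052$.

Standard bounds on codes give an upper bound of about $0.50447$ on $E_{17}$ (see Section 5). I know of no better published upper bound.

### New results

**Theorem 1.** *We have*
$$E_{17}=\tfrac1{17}\log_{17}(27\cdot2^{30})\approx0.50016 .$$
*Every optimal monotone kernel of size 17 has profile*
$$(16,8,8,8,8,6,6,6,4,4,4,2,2,2,2,2,1).\tag{1}$$

**Theorem 2.** *Trofimiuk's kernels of sizes 17 and 18 are optimal among linear kernels:*
$$L_{17}=\tfrac1{17}\log_{17}(315\cdot2^{26}),\qquad L_{18}=\tfrac1{18}\log_{18}(6075\cdot2^{25}).$$
*In particular, $L_{17}<\frac12<E_{17}$.*

The kernel attaining (1) is a parity extension of the size-16 kernel of [1], so the work lies in the converse. We supplement Delsarte's inequalities [8] with two constraints that the linear program of [1] does not use. One concerns the distances from a single word to a whole small block. The other compares Fourier weights of a block with those of its sub-blocks. This paper does not determine $E_{12}$ or $E_{18}$.

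## 2. Preliminaries

An $(n,M,d)$ code has length $n$, size $M$ and minimum distance at least $d$. Every $k$-block of a monotone kernel is an $(\ell,2^k,d_k)$ code.

We write words as $\pm1$ vectors, so $x\cdot y=n-2d(x,y)$. The *parity* of $x$ is $s(x)=\prod_i x_i$. *Extending* a code means appending the coordinate $s(x)$. This rounds each distance $d$ up to an even number $\bar d$. A coordinate is *balanced* on a code if it sums to zero there.

For $x\in C$, let $a_d^C(x)$ be the number of words of $C$ at distance $d$ from $x$. Let $a_d^C$ be its mean over $x\in C$. We omit the superscript when it is clear.

**Plotkin bounds.** The three distances among three words sum to at most $2n$. We call this the *perimeter bound*. Applying $\|\sum x\|^2\ge0$ to a $k$-block and to its extension gives (cf. [5, Lemma 5])
$$\sum_{j\le k}2^{j-1}d_j\le2^{k-1}\ell,\qquad \sum_{j\le k}2^{j-1}\bar d_j\le2^{k-1}(\ell+1).\tag{2}$$
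In either inequality, equality forces all the distances involved to equal their lower bounds and all coordinates to be balanced.

**Fourier weights.** Put $x_I=\prod_{i\in I}x_i$. The Krawtchouk polynomials are defined by $K_j(x\cdot y)=\sum_{|I|=j}x_Iy_I$. We have $K_0=1$, $K_1=t$ and $K_2=(t^2-n)/2$. For $n=17$,
$$K_3=\frac{t^3-49t}{6},\qquad K_4=\frac{t^4-94t^2+765}{24},\qquad K_5=\frac{t^5-150t^3+3509t}{120}.$$
Writing $\mathbb E$ for the uniform average, define
$$U_j(C)=\sum_{|I|=j}\big(\mathbb E_{x\in C}\,x_I\big)^2,\qquad V_j(C)=\sum_{|I|=j}\big(\mathbb E_{x\in C}\,s(x)x_I\big)^2 .$$
These are nonnegative, and $U_0=1$. They are the means over $C^2$ of $K_j(x\cdot y)$ and of $s(x)s(y)K_j(x\cdot y)$, respectively. If $C$ is partitioned into parts $B$ of equal size, convexity gives
$$V_j(C)\le\mathbb E_B V_j(B).\tag{3}$$

**Quadruples.** A *quadruple of type $(a,b)$* is a set $Q$ of four words of length 17, split into two pairs, such that the two pair distances are at least $a$ and the four cross distances are at least $b$. Put
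$$\sigma=\sum_{x\in Q}x,\qquad s_Q=\sum_{x\in Q}s(x),\qquad r=68-(\text{sum of the six distances}).$$
Then $\|\sigma\|^2=4r$, so $r\ge0$. The entries of $\sigma$ are even, so $|z\cdot\sigma|\le2r$ for every word $z$.

**Tailed codes.** A code $C$ of length 17 is *tailed*, with tail $i$ and sign $\varepsilon$, if:

- coordinate $i$ is balanced on $C$;
- $x_is(x)=\varepsilon$ for all $x\in C$;
- $C$ is closed under negating all coordinates other than $i$.

The *head* of a word is obtained by deleting coordinate $i$. The heads of a tailed code all have the same parity, and they are closed under negation.

## 3. Codes with 32 and 64 words

Let $R$ be a $(17,32,8)$ code and put $S=\sum_{x\in R}s(x)$. For distinct $x,y\in R$ we have
$$x\cdot y=s(x)s(y)-4\delta(x,y),\qquad \delta(x,y)=\lfloor(d(x,y)-8)/2\rfloor\ge0 .$$
Hence, for a quadruple $Q\subset R$ and a word $z\in R\setminus Q$,
$$0\le4\sum_{x\in Q}\delta(x,z)=s(z)s_Q-z\cdot\sigma\le s(z)s_Q+2r.\tag{4}$$

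With $t=x\cdot y$, consider
$$\tfrac18\big(t^2+6t-1-6s(x)s(y)\big)=\tfrac18\big(2K_2+6K_1+16-6s(x)s(y)\big).$$
This equals 48 at distance 0. At distances $8,9,\dots,17$ it equals $0,0,-2,0,0,4,6,12,16,24$. Its mean over $R^2$ is at least $2-\frac34(S/32)^2$. Therefore
$$X(x)=-2a_{10}(x)+4a_{13}(x)+6a_{14}(x)+12a_{15}(x)+16a_{16}(x)+24a_{17}(x)$$
satisfies
$$\mathbb E X\ge16-\frac{3S^2}{128}.\tag{5}$$

**Lemma 1.** *If $R$ is partitioned into quadruples of type $(14,9)$, then every pair distance is 16 and $R$ is tailed.*

*Proof.* By the perimeter bound, pair distances are at most 16 and all other distances are at most 12.

Suppose some quadruple has $|s_Q|=4$. Its distances must be $14,14;10,10,10,10$, so $\sigma=0$. By (4), all words of $R$ have the same parity, so every quadruple has this form. By (4) again, each word is at distance 10 from exactly one word of each other quadruple. Thus $X=6-2\cdot9=-12$, whereas (5) gives $\mathbb EX\ge-8$. So no such quadruple exists.

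A quadruple with $|s_Q|=2$ has distances $15,14;9,9,10,10$, and $X$ sums to at most 36 on it. Suppose there are $k\le8$ such quadruples. Since $X\le16$ everywhere and $|S|\le2k$, (5) gives
$$16-\frac{7k}8\ge\mathbb EX\ge16-\frac{3k^2}{32}.$$
Hence $k=0$, $S=0$, and every pair distance is 16. All cross distances within a quadruple are then 9, so $r=s_Q=0$. Together with (4), this gives $x\cdot z=s(x)s(z)$ whenever $x$ and $z$ lie in different pairs.

Fix a pair $x,x'$, and let $i$ be the coordinate where they agree. Then $x+x'=2x_ie_i$, so $x_iz_i=s(x)s(z)$ for every $z\in R$. Thus $z_is(z)$ is constant, and coordinate $i$ is balanced because $S=0$. The two words of any pair have the same parity, so they agree exactly at $i$. ∎

Now let $Q$ have type $(12,10)$. Its pair distances are at most 14. Parity and the inequality $r\ge0$ leave three possibilities.

- **(Q0)** $s_Q=0$. The distances are $12,12;11,11,11,11$ or $13,13;11,11,10,10$, and $r=0$.
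- **(Q2)** $|s_Q|=2$. The distances are $13,12;11,11,10,10$, and $r=1$.
- **(Q4)** $|s_Q|=4$. Here $r\in\{0,2,4\}$, and at least $2+r/2$ cross distances equal 10. By the perimeter bound, every word of $Q$ is at distance 10 from some word of $Q$.

**Lemma 2.** *If $R$ is partitioned into quadruples of type $(12,10)$, then $|S|\ge24$.*

*Proof.* By the perimeter bound, no distance in $R$ exceeds 14, and $a_{14}(x)\le1$ for all $x$. Let $x$ lie in the quadruple $Q$.

In case (Q4), a word $z$ of the opposite parity has $\delta(x,z)\le1$ by (4). Hence $a_{13}(x)=0$ and $X(x)\le6-2=4$.

In the other two cases, (4) gives $d(x,z)\le11$ for all $z\notin Q$. The listed distances then give $X(x)\le4$.

By (5), $S^2\ge512$. Since $S$ is even, $|S|\ge24$. ∎

**Lemma 3.** *Let $B$ be a $(17,64,7)$ code partitioned into pairs at distance at least 15.*

*(a) Every pair distance is at most 16, and every word of $B$ is within distance 8 of some member of each pair.*

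*(b) If $B$ is the union of two $(17,32,8)$ codes, each a union of pairs, then $B$ is tailed.*

*Proof.* Work in the extended code $\bar B$. Distinct words have inner products in $\{2,-2,-6,\dots\}$. Put $F_{ij}=\mathbb E_{z\in\bar B}z_iz_j$ and
$$\phi(t)=\frac{(t-2)(t+6)}{16}=\frac{2K_2+4K_1+6}{16}.$$
For a pair $x,x'$, the vector $u=(x+x')/2$ has either zero or two nonzero entries. For $z$ outside the pair, $x\cdot z+x'\cdot z\in\{4,0,-4\}$. So these two inner products are
$$\{2,2\},\quad\{2,-2\},\quad\{2,-6\}\quad\text{or}\quad\{-2,-2\}.$$
Their $\phi$-values sum to $0,-1,0,-2$, respectively.

If $u$ has support $\{i,j\}$, put $c=u_iu_jF_{ij}$. Exactly $32(1-c)$ words satisfy $u\cdot z=0$. Since $\phi(18)=24$ and $\phi(-14)=8$,
$$\sum_{z\in\bar B}\big(\phi(x\cdot z)+\phi(x'\cdot z)\big)\le64-32(1-c)=32(1+c).$$
If $u=0$, this sum is $2(24+15)-62=16$, so the same bound holds with $c=-\frac12$.

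Summing over the 32 pairs gives
$$U_2(\bar B)+2U_1(\bar B)\le2\,\mathbb Ec-1.$$
So the largest value $c_*$ of $c$ is positive, and it equals some $|F_{ij}|$. Thus
$$c_*^2\le U_2\le2\,\mathbb Ec-1\le2c_*-1.$$
This forces $c_*=1$ and equality throughout. Consequently $U_1=0$, $U_2=1$, and $c=1$ for every pair. All vectors $u$ therefore have the same support $\{i,j\}$, and $z_iz_j$ is constant on $\bar B$. Only the patterns $\{2,2\}$ and $\{2,-6\}$ can occur. This proves (a).

For (b), note that $u$ takes only two values. So some two pairs in the same $(17,32,8)$ code have the same $u$, and their four extended cross distances are all 8. If $18\notin\{i,j\}$, the members of each pair differ in coordinate 18. Two of those four distances are then 7 in $B$, a contradiction. So we may take $j=18$, and $B$ is tailed with tail $i$. ∎

## 4. Codes with 256 and 512 words

The next two inequalities bound the weights $V_j$ in opposite directions. They are linked by (3).

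**Lemma 4.** *Every $(17,64,7)$ code satisfies*
$$20V_0+12V_1+4V_2\le4-a_{10}+3a_{14}+8a_{16}.\tag{6}$$
*Every $(17,256,6)$ code satisfies*
$$96V_0+36V_1+16V_2\ge28+8a_{16}-16a_{15}-88a_{17}.\tag{7}$$

*Proof.* Let $p=\sum p_jK_j$ and $q=\sum q_jK_j$. Give $(x,y)$ the value $p(x\cdot y)$ if $s(x)=s(y)$, and $q(x\cdot y)$ otherwise. The mean value over all ordered pairs of codewords is
$$\tfrac12\sum_j\big((p_j+q_j)U_j+(p_j-q_j)V_j\big).$$

For (6), take $q=0$ and $p=(t-1)(t+7)/16=(2K_2+6K_1+10)/16$. Multiplying the mean by 64 gives
$$24-a_{10}+3a_{14}+8a_{16}=20(1+V_0)+12(U_1+V_1)+4(U_2+V_2).$$

For (7), take
$$p=\tfrac1{120}(t-5)(t-1)(t+3)(t+7)(t+11)=K_5+3K_4+8K_3+16K_2+30K_1+50,$$
$$q=\tfrac1{120}(27-t)(t-3)(t+1)(t+5)(t+9)=-K_5+3K_4+8K_3+32K_2+66K_1+146.$$
Distances $6,\dots,14$ receive the value zero. Distances $0,15,16,17$ receive 128 times $168,\,16,\,-8,\,88$, respectively. Hence
$$\begin{aligned}168+16a_{15}-8a_{16}+88a_{17}={}&196+96U_1+48U_2+16U_3+6U_4+2V_5\\&-96V_0-36V_1-16V_2 .\end{aligned}$$
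Dropping nonnegative terms proves both inequalities. ∎

**Lemma 5.** *A $(17,256,6)$ code $C$ is tailed if it is partitioned into either (a) tailed $(17,64,7)$ codes or (b) tailed $(17,32,8)$ codes.*

*Proof.* It suffices to show that all parts have the same tail and sign.

(a) Each word is at distance 16 from one word of its part, and hence at distance at most 12 from all other words of $C$. A part $B$ with tail $i$ and sign $\varepsilon$ has $V_0(B)=0$ and $V_1(B)\ge1$. By (6), $V_1(B)=1$ and $V_2(B)=0$. In particular, $\mathbb E_{x\in B}s(x)x=\varepsilon e_i$.

By (3), $V_0(C)=V_2(C)=0$, so (7) gives $V_1(C)\ge1$. But $V_1(C)$ is the squared length of the mean of the four unit vectors $\varepsilon e_i$. These vectors must therefore coincide.

(b) Fix a part $R$ with tail $i$ and sign $\varepsilon$. Its heads have minimum distance at least 8 and are closed under negation. So its words are $(\pm h_k,\tau_k)$ for $1\le k\le16$, where the $h_k$ are orthogonal and $\sum_k\tau_k=0$.

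For $z\in C\setminus R$, let $z^\circ$ be $z$ with coordinate $i$ deleted, and put $c_k(z)=z^\circ\cdot h_k$. Then
$$c(z)\cdot c(w)=16\,z^\circ\cdot w^\circ,\qquad\|c(z)\|^2=256,\qquad|c_k(z)|\le5-\tau_kz_i.$$
All $c_k(z)$ are congruent modulo 4, so there are two cases.

- If $z_is(z)=\varepsilon$, call $z$ *regular*. Then every $c_k(z)$ is $\pm4$.
- Otherwise call $z$ *irregular*. Then exactly six entries are $\pm6$, all at positions with $\tau_k=-z_i$. The other entries are $\pm2$.

*The tails agree.* Suppose a part $R'$ has tail $j\ne i$. Each of its 16 pairs at distance 16 consists of a regular word $z$ and an irregular word $z'=-z+2z_je_j$. Let $\eta_k$ be coordinate $j$ of $h_k$, and put $b(z)=z_jc(z)/4\in\{\pm1\}^{16}$. Then
$$z_jc(z')=-4b(z)+2\eta .$$
So $b(z)$ differs from $\eta$ in exactly six positions, all in the 8-set $\{k:\tau_k=-z'_i\}$.

Choose two such pairs $(z,z')$ and $(w,w')$ with $z'_i=w'_i$. Then $b(z)$ and $b(w)$ differ in at most four positions, so $b(z)\cdot b(w)\ge8$. On the other hand, $z\cdot w=\pm1$ because $R'$ is tailed. Hence $|b(z)\cdot b(w)|=|z^\circ\cdot w^\circ|\le2$, a contradiction.

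*The signs agree.* For each part put $M_R=\frac1{64}\sum_k\tau_kh_kh_k^{\mathsf T}$. This is a unit vector for the trace inner product. For $z\in C\setminus R$, the sum $z_i\sum_k\tau_kc_k(z)^2$ is $0$ if $z$ is regular and $-192$ if $z$ is irregular. So for distinct parts, $\langle M_R,M_{R'}\rangle$ is $0$ if their signs agree and $-\frac34$ otherwise.

If both signs occur, some part $R$ has the opposite sign to two other parts $R',R''$. Then
$$\big\|M_R+\tfrac34(M_{R'}+M_{R''})\big\|^2=1+\tfrac98-\tfrac94<0,$$
which is impossible. ∎

**Lemma 6.** *No $(17,512,5)$ code is the union of two tailed $(17,256,6)$ codes.*

*Proof.* Call the two codes $C$ and $C'$. Let $i$ be the tail of $C$, let $N$ be its set of heads, and let $\tau:N\to\{\pm1\}$ give the deleted coordinate.

Inner products in $N$ lie in $\{0,\pm4,\pm16\}$. So the mean of $t^2(t^2-16)$ over $N^2$ is 480. In length 16,
$$t^2(t^2-16)=24K_4+144K_2+480,$$
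and hence $U_2(N)=U_4(N)=0$. Also $U_1(N)=U_3(N)=0$, since $N=-N$. Every polynomial of degree at most 4 therefore has the same mean on $N$ as on $\{\pm1\}^{16}$. The same holds for the set $N'$ of heads of $C'$.

Take $z\in C'$ and delete coordinate $i$ to obtain $y$. For all $x\in N$,
$$|x\cdot y|\le7-\tau(x)z_i.$$
If $y$ had the opposite parity to $N$, every $x\cdot y$ would lie in $\{\pm2,\pm6\}$. This is impossible, because $(t^2-4)(t^2-36)$ has mean 240 on the cube. So $z_is(z)$ is constant on $C'$. Words of $C'$ at distance 16 therefore agree at $i$, and $C'$ also has tail $i$.

Now $x\cdot y\in\{0,\pm4,\pm8\}$. The number of $x\in N$ with $|x\cdot y|=8$ is $256\cdot480/3072=40$, and each of them has $\tau(x)=-z_i$. They contribute 2560 to $\sum_x(x\cdot y)^2=4096$. Therefore
$$\Big|\sum_{x\in N}\tau(x)(x\cdot y)^2\Big|\ge2560-1536=1024.$$
Put $\hat\tau_{ab}=\mathbb E_{x\in N}\tau(x)x_ax_b$. Since $\tau$ has mean zero, the last inequality says that
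$$\Big|\sum_{a<b}\hat\tau_{ab}\,y_ay_b\Big|\ge2\qquad\text{for every }y\in N'.$$
The functions $y_ay_b$ are orthonormal on $N'$, so $\sum\hat\tau_{ab}^2\ge4$. They are also orthonormal on $N$, so Bessel's inequality gives $\sum\hat\tau_{ab}^2\le1$. This is a contradiction. ∎

**Lemma 7.** *There is no $(17,256,6)$ code $C$ partitioned into $(17,64,7)$ codes, each partitioned into quadruples of type $(12,10)$, such that one of the following holds:*

*(a) all cross distances in every quadruple equal 10;*

*(b) each $(17,64,7)$ part is the union of two $(17,32,8)$ codes, each a union of quadruples.*

*Proof.* Suppose $C$ exists. Each word has a partner at distance between 12 and 14. The perimeter bound gives $a_{17}^C=0$, and $a_{16}^B=0$ for each 64-word part $B$. For $x\in B$ put
$$\nu(x)=16a_{15}^C(x)+12a_{14}^B(x)-4a_{10}^B(x).$$

Each parity class of $B$ has minimum distance at least 8, so it has at most 37 words [9]. Thus $V_0(B)\le(10/64)^2$. By (7), (3) and four times (6),
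$$28-16a_{15}^C\le\mathbb E_B\big(16V_0(B)+16-4a_{10}^B+12a_{14}^B\big).$$
Hence
$$\mathbb E\nu\ge12-\tfrac{25}{64}>\tfrac{23}2.\tag{8}$$

The perimeter bound also gives $a_{15}^C(x)+a_{14}^B(x)\le1$, because $14+14+7$ and $14+15+6$ both exceed 34. So $\nu(x)\le16-4a_{10}^B(x)$. In case (a) this gives $\nu\le8$, contradicting (8).

In case (b), we bound the mean of $\nu$ on each quadruple $Q$. It is at most 16 in case (Q0), at most 12 in case (Q2), and at most 10 in case (Q4) with $r>0$.

In case (Q4) with $r=0$ we have $\sigma=0$. A word $z\in C$ at distance 15 from a word of $Q$ would be at odd distance, hence at distance at least 7, from the other three. This would give $z\cdot\sigma\le-13+9<0$. So $a_{15}^C(x)=0$ on $Q$, and the mean of $\nu$ on $Q$ is at most 8.

In all cases the mean on $Q$ is at most $16-\frac32|s_Q|$. By Lemma 2, the mean of $|s_Q|$ is at least 3. So $\mathbb E\nu\le\frac{23}2$, contradicting (8). ∎

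## 5. Proof of Theorem 1

Put $\Pi_*=27\cdot2^{30}$, the product of the entries of (1).

### Construction

The size-16 kernel $g$ of [1] has profile $(16,8,8,8,8,6,6,6,4,4,4,2,2,2,2,1)$. In $0/1$ notation, define
$$g'(b,u)=\Big(g(u),\ b+\sum_i g_i(u)\bmod2\Big).$$
This is a bijection of $\{0,1\}^{17}$. Within each of its 16-blocks, the distances are those of $g$ rounded up to even numbers. So $g'$ has profile (1). It polarizes because $d_1\ge2$ [1, Proposition 1].

### Converse

Let $A(n,d)$ be the largest size of a code of length $n$ and minimum distance $d$. By [9], for $d=9,8,7,6,5,4,3$ we have, respectively,
$$A(17,d)\le10,\ 37,\ 74,\ 340,\ 680,\ 3276,\ 6552 .$$
Every monotone kernel of size 17 therefore satisfies, entry by entry,
$$(d_4,\dots,d_{16})\le(8,8,7,6,6,5,4,4,3,2,2,2,2).\tag{9}$$
The cube is a connected bipartite graph. So $d_{17}=1$. Moreover, if $d_{16}=2$, the 16-blocks are the two parity classes and $d_1,\dots,d_{16}$ are all even (cf. [5, Lemma 4]).

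Put $m=d_1d_2d_3$. By (2), $d_1+2d_2\le34$ and $d_3\le9$. If $d_3=9$, the second inequality in (2) forces $d_1\le12$ and $d_2\le10$. Hence $m\le1152$ always, and $m\le1120$ if $d_1,d_2,d_3$ are even. These facts alone give the bound $0.50447$ mentioned in Section 1.

Assume now that $\Pi\ge\Pi_*$. We show that the profile is (1).

**Suppose $d_{16}=2$.** Then $(d_4,\dots,d_{17})$ is bounded entrywise by the corresponding part of (1). A strict inequality would give $\Pi\le\frac34\cdot\frac{1120}{1024}\Pi_*<\Pi_*$. So these entries agree with (1), and $m\ge1024$. Thus $(d_1,d_2,d_3)$ is $(16,8,8)$ or $(14,10,8)$. Lemma 1, applied to the 5-blocks, excludes the second triple. The profile is (1).

**Suppose $d_{16}=1$.** We derive a contradiction. Write
$$\Pi=m\rho\cdot945\cdot2^{15},\qquad\rho=\frac{d_4\cdots d_{15}}{8^2\cdot7\cdot6^2\cdot5\cdot4^2\cdot3\cdot2^3}\le1 .$$
Then $m\rho\ge2^{15}/35>936$, so $\rho>\frac{13}{16}$.

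It follows that $d_4,\dots,d_{15}$ attain their bounds in (9), with at most one exception. The possible exceptions are $d_5=7$, $d_6=6$ and $d_8=5$, giving $\rho=\frac78$, $\frac67$ and $\frac56$. Every other monotone choice has $\rho\le\frac45$. In particular, $d_4=8$ and $d_9=5$.

The admissible triples $(d_1,d_2,d_3)$ with $m>936$ are listed below.

| Range | Triples |
|---|---|
| $d_1\ge15$ | $(15,8,8)$, $(16,8,8)$, $(17,8,8)$, $(15,9,8)$, $(16,9,8)$ |
| $d_1=14$ | $(14,9,8)$, $(14,10,8)$ |
| $d_1\le13$, $d_3=8$ | $(13,10,8)$, $(12,10,8)$, $(12,11,8)$, $(11,11,8)$ |
| $d_3=9$ | $(12,10,9)$, $(12,9,9)$, $(11,10,9)$ |

*Case 1: $d_6=6$.* Then $d_5=8$, $d_8=6$ and $m>1092$. The triple is $(16,9,8)$ or $(14,10,8)$. By Lemma 1 the 5-blocks are tailed. By Lemma 5(b) so are the 8-blocks. A 9-block then contradicts Lemma 6.

*Case 2: $d_6=7$ and $d_1\ge15$.* Lemma 3(a) gives $d_1\le16$ and $d_2\le8$. So $m\le1024$, which forces $\rho=1$. By Lemma 3(b) the 6-blocks are tailed. By Lemma 5(a) so are the 8-blocks. This again contradicts Lemma 6.

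*Case 3: $d_6=7$ and $d_1\le14$.* Here $m\le1120$, so $\rho>\frac56$ and $d_8=6$.

For the triple $(14,10,8)$, equality holds in (2) with $k=2$. All cross distances in the 2-blocks equal 10, contradicting Lemma 7(a).

If $d_3=9$, equality holds in the second inequality of (2) with $k=3$. So in an extended 3-block the pair distances are 12, all other distances are 10, and each parity occurs four times. Since $d_1=12$ or $d_2=10$, the two words of each pair have the same parity. The parity classes of the 3-blocks are therefore quadruples of type $(12,10)$ with all cross distances equal to 10. This contradicts Lemma 7(a).

For the remaining triples, $m\le1056$. So $\rho>\frac78$ and $d_5=8$. Lemma 1 excludes $(14,9,8)$. Lemma 7(b) excludes $(13,10,8)$, $(12,10,8)$ and $(12,11,8)$.

Finally, consider $(11,11,8)$. The six distances in a 2-block are at least 11 and sum to at most 68, and at most four of them are odd. So the block consists of two pairs at distance 12, with all cross distances 11. With this pairing it has type $(12,10)$, and Lemma 7(b) applies.

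Thus $d_{16}=1$ is impossible, and Theorem 1 follows. ∎

## 6. Proof of Theorem 2

In this section words are $0/1$ vectors. We use the following published facts.

- There is a unique linear $[18,9,6]$ code $G$, the extended quadratic residue code [10]. It is equivalent to its dual. Its weights are $0,6,8,10,12,18$, and it has 102 words of weight 6.
- There is a unique linear $[19,7,8]$ code. It is a shortened extended Golay code [11], so its weights are divisible by 4.
- There is no linear $[13,5,6]$ code. Linear codes of length 18 and dimensions $4,7,8,9,10,13,14$ have minimum distance at most $8,7,6,6,4,3,2$, respectively [12].

We derive the further properties that we need.

**Lemma 8.** *(a) Every linear $[17,9,5]$ code has covering radius at most 3.*

*(b) In a linear $[17,8,6]$ code, all weights are even and at most 12, and there is no $[17,5,8]$ subcode.*

*Proof.* For a coset $v+G^\perp$, let $\lambda$ and $\mu$ be the sums of $(-1)^{v\cdot c}$ over the words $c\in G$ of weight 6 and of weight 8, respectively. Let $b_j$ count the vectors of weight $j$ in the coset. For $j\equiv\operatorname{wt}(v)\pmod2$, the MacWilliams identity reads
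$$256\,b_j=K_j(18)+\lambda K_j(6)+\mu K_j(2).$$
For a nonzero even coset, $j=0,2$ give $\lambda=16b_2-10\ge-10$. For an odd coset, $j=1,3$ give $\lambda=8b_3+64b_1-30$.

Over the 256 odd cosets, orthogonality of characters gives $\sum\lambda=0$ and $\sum\lambda^2=256\cdot102$. Hence $\sum(\lambda-2)(\lambda+6)=23040$. The 18 cosets of weight 1 have $\lambda=34$ and account for this whole sum. Every other term is nonnegative, because $\lambda\equiv2\pmod8$. So every other odd coset has $\lambda\in\{2,-6\}$, and hence $b_3>0$.

Thus every odd vector is within distance 3 of $G^\perp$, and by equivalence the same holds for $G$. A $[17,9,5]$ code extends to $G$, which proves (a).

Now let $C$ be a $[17,8,6]$ code. Its dual distance is at least 5, since otherwise shortening would give a $[13,5,6]$ code.

Suppose first that $C$ is even, and put $t=17-2\operatorname{wt}(x)$. The polynomial $(t-5)(t-1)(t+3)(t+7)$ has mean 360 on the cube, and hence on $C$. The zero word alone contributes $256\cdot360$ to its sum over $C$, and the other terms are nonnegative. So all weights in $C$ are at most 12.

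Suppose instead that $C$ is not even, so that $V_0(C)=0$. Puncturing and then extending gives an even $[17,8,6]$ code, so $C$ has no weight 15 or 17. By (7), $36V_1+16V_2\ge28$. Here $V_j$ counts the dual words of weight $17-j$. The dual distance gives $V_2\le1$, so $V_1\ge1$. Restricting $C$ to the support of a dual word of weight 16 gives a $[16,8,6]$ code. This shortens to a $[13,5,6]$ code, a contradiction.

So $C$ is even with weights at most 12. Adjoining the all-one word and extending embeds $C\times\{0\}$ in $G$. Suppose $D\subset C\times\{0\}$ has dimension 5 and minimum distance at least 8. The sum of $\lambda$ over the 16 cosets in $D^\perp/G^\perp$ is 16 times the number of weight-6 words of $D$, which is zero. These cosets are those of $0$ and $e_{18}$, together with seven more of each parity. So the sum is at least $102+34-70-42>0$, a contradiction. ∎

The lower bounds in Theorem 2 are attained by the kernels of [6]. For the upper bounds, take a monotone linear kernel. Let $C_k$ be its $k$-block containing zero. This is a linear code, and $d_k$ is its minimum weight. As before, $m=d_1d_2d_3$.

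**Size 17.** We show that $\Pi\le315\cdot2^{26}$, using (9) throughout.

1. Suppose $d_9=5$. Then $d_{16}=1$, and Lemma 8(a) gives $d_{10}\le3$. So
$$\Pi\le1152\cdot8^2\cdot7\cdot6^2\cdot5\cdot3^3\cdot2^3<315\cdot2^{26}.$$

2. Suppose $d_9\le4$ and $d_8=6$. Lemma 8(b) and (2) give $m\le960$ and $d_5\le6$. Also $d_{12}\cdots d_{17}\le32$. So
$$\Pi\le960\cdot8\cdot6^4\cdot4^3\cdot32<315\cdot2^{26}.$$

3. Suppose $d_8\le5$ and $d_{16}=2$. Then $d_1,\dots,d_{16}$ are even, and
$$\Pi\le1120\cdot8^2\cdot6^2\cdot4^4\cdot2^5=315\cdot2^{26}.$$

4. Suppose $d_9\le4$, $d_8\le5$ and $d_{16}=1$. A larger product would require $d_1\cdots d_6>7\cdot2^{16}$. Since $m\le1152$, this forces $d_6=7$, $d_5=8$ and $m>1024$. Lemmas 3(a) and 1 exclude $d_1\ge14$. The remaining triples are $(13,10,8)$, $(12,11,8)$ and $(12,10,9)$. In each case $C_5$ contains a word of odd weight, so $S=0$. This contradicts Lemma 2.

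**Size 18.** We show that $\Pi\le6075\cdot2^{25}$. The bounds quoted above give
$$(d_4,\dots,d_{12})\le(8,8,8,7,6,6,4,4,4).$$
If $d_{17}=2$, then $d_1,\dots,d_{17}$ are even and $d_{13}\cdots d_{18}=32$. Otherwise $d_{13}\cdots d_{18}\le24$.

By (2), $d_1+2d_2\le36$ and $d_1+2d_2+4d_3\le72$. The second inequality of (2) excludes the triple $(18,9,9)$. Hence $m\le1440$, and $m\le1280$ when $d_1,d_2,d_3$ are even.

1. Suppose $d_9=6$. Then $C_9$ is equivalent to $G$, whose weights together with (2) give $m\le1200$. Shortening and Lemma 8(b) give $d_6\le6$. So
$$\Pi\le1200\cdot8^2\cdot6^4\cdot4^3\cdot32=6075\cdot2^{25}.$$

2. Suppose $d_9\le5$ and $d_{17}=2$. Then
$$\Pi\le1280\cdot8^3\cdot6^2\cdot4^4\cdot32=5760\cdot2^{25}.$$

3. Suppose $d_9\le5$, $d_{17}=1$ and $d_7\le6$. Then
$$\Pi\le1440\cdot8^3\cdot6^2\cdot5\cdot4^3\cdot24=6075\cdot2^{25}.$$

4. Suppose $d_9\le5$, $d_{17}=1$ and $d_7=7$. Then $C_7$ extends to the $[19,7,8]$ code, so $\bar d_1,\bar d_2,\bar d_3$ are divisible by 4. By (2), $m\le1152$. So
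$$\Pi\le1152\cdot8^3\cdot7\cdot6\cdot5\cdot4^3\cdot24=5670\cdot2^{25}.$$

This proves Theorem 2. ∎
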